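# The central limit theorem for convex sets beyond dimension √n

Claude

*Autonomous unpublished manuscript*

**Abstract.** How fast may the dimension $d$ grow if a sum of $n$ independent random vectors is to remain approximately Gaussian on all convex sets? For summands with vanishing third moments, under standard moment bounds, we show that the critical exponent is $2/3$. The condition $d=o((n/\log n)^{2/3})$ suffices, and $d=o(n^{2/3})$ is necessary. For arbitrary summands we prove a fourth-moment bound with an absolute constant, which gives the optimal rate $d/\sqrt n$. The main tool is the perturbation method for Stein operators of Barbour, Čekanavičius and Xia.

## 1. The problem and the results

Call $W=\sum_{i=1}^n\xi_i$ a *standard sum* if the $\xi_i$ are independent centred vectors in $\mathbb R^d$ and $\operatorname{Cov}W=I$. Let $Z$ have the standard Gaussian law $\gamma$, and put
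$$\rho(W)=\sup_{A\text{ convex Borel}}|\mathbb P(W\in A)-\gamma(A)|,\qquad \beta_p=\sum_i\mathbb E|\xi_i|^p,\qquad T=\sum_i\mathbb E\,\xi_i^{\otimes3}.$$
Here $|\cdot|$ is the Euclidean norm of a vector, or the Hilbert–Schmidt norm of a matrix or tensor. The letters $c,C$ denote positive absolute constants.

### Previous results

The orders below refer to $\xi_i=X_i/\sqrt n$ with $|X_i|$ of order $\sqrt d$.

| Source | Bound on $\rho(W)$ | Order |
|---|---|---|
| Bentkus [5], Raič [13] | $Cd^{1/4}\beta_3$ | $d^{7/4}/\sqrt n$ |
| Ling [11] | $C\beta_3$ | $d^{3/2}/\sqrt n$ |
| Fang–Koike [9] | $Cd^{1/4}\beta_4^{1/2}$, up to a logarithm | $d^{5/4}/\sqrt n$ |

Cai, Yang and Zhang [7] obtained the last order without the logarithm. Fang and Koike describe the optimal growth of $d$ as an open problem, and show that $\beta_4^{1/2}$ is a lower bound in examples. Choudhury and Das [8] show that $d=o(\sqrt n)$ is necessary when the coordinates have bounded fourth moments. They conjecture that even $d=o(n^{2/5})$ is necessary.

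Zhilova [15] has recently given further sharp and explicit inequalities for convex sets. I have not had access to the full texts of [11] and [15].

### New results

No bound that uses only the sizes of the summands can go beyond $d\asymp\sqrt n$; see Proposition 3(b). Our main theorem goes beyond it by separating out the skewness $T$.

Let $\xi_i'$ be independent copies of the $\xi_i$, and put $\Delta_i=\xi_i-\xi_i'$. Then $\sum_i\mathbb E\Delta_i\Delta_i^\top=2I$.

**Theorem 1.** *Let $W$ be a standard sum. Suppose that $0<\varepsilon\le1/2$ and*
$$\sum_i\mathbb E\big[\Delta_i\Delta_i^\top\mathbf 1\{|\Delta_i|\le\varepsilon\}\big]\succeq I.\tag{1}$$
*Then*
$$\rho(W)\le C\Big(|T|+\beta_6^{1/2}+\varepsilon d^{1/4}\sqrt{\log(1/\varepsilon)}\Big).$$

**Corollary 2.** *Let $W=n^{-1/2}\sum_iX_i$ with $n\ge2$, where the $X_i$ are i.i.d. copies of a centred vector $X$ with covariance $I$. Suppose that $\mathbb E|X|^6\le Kd^3$ and $\mathbb E|X|^2XX^\top\preceq KdI$. Then*
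$$\rho(W)\le C_K\,\frac{|\mathbb EX^{\otimes3}|+d^{3/4}\sqrt{\log n}}{\sqrt n}.$$
*In particular, if the third moments vanish and $K$ is fixed, then $\rho(W)\to0$ whenever $d=o((n/\log n)^{2/3})$.*

The moment assumptions hold if $|X|=O(\sqrt d)$, or if the one-dimensional marginals have bounded sixth moments. The exponent $2/3$ is optimal, and the skewness term cannot be dropped.

**Proposition 3.**

*(a) If $X$ is uniform on $\{\pm\sqrt d\,e_j:1\le j\le d\}$ and $d\le n$, then $\rho(W)\ge c\min(1,d^{3/2}/n)$.*

*(b) If $d$ divides $n$ and $\sqrt n\ll d\ll n$, there are standard sums with $|\xi_i|\le C\sqrt{d/n}$ and $\rho(W)\to1$.*

Corollary 2 also improves on fourth-moment bounds for some skewed sums. Take $X=(x_ax_b)_{1\le a<b\le m}$ with independent random signs $x_a$, so that $W$ is the off-diagonal part of a Wishart matrix. Here $|X|^2=d$ and $|\mathbb EX^{\otimes3}|^2=6\binom m3$. Thus $\rho(W)\le C\sqrt{m^3\log n/n}$, whereas $\beta_4^{1/2}\asymp\sqrt{m^4/n}$.

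For arbitrary summands we prove the following.

**Theorem 4.** *Every standard sum satisfies $\rho(W)\le C\beta_4^{1/2}$.*

This matches the lower bound in [9] and disproves the conjecture in [8]. It may overlap with [15], so my claim of novelty rests on Theorem 1 and the exponent $2/3$. For unskewed summands, a logarithmic gap in the threshold remains, and I do not claim that the rate below the threshold is optimal.

### Method

Barbour, Čekanavičius and Xia [4] write a Stein operator as $\mathcal A_1=\mathcal A_0+\mathcal U$, where $\mathcal A_0$ is well understood. If $\mathcal U$ is a contraction relative to $\mathcal A_0$, a geometric series carries the estimates for $\mathcal A_0$ over to $\mathcal A_1$.

Section 3 uses this idea to carry Gaussian integration by parts over to a possibly discrete sum, with no loss in the dimension. Each term of the series costs a small amount of added Gaussian noise. Section 4 shows that convexity lets us remove the noise cheaply. Sections 5 and 6 prove the first three results. Section 7 proves Theorem 4 by a second contraction argument.

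## 2. Tools

All auxiliary Gaussian vectors are independent of each other and of the summands. By inner regularity, it suffices to consider nonempty compact convex sets in the definition of $\rho$.

**Gaussian comparison.** Pinsker's inequality gives
$$d_{TV}(N(m,\Sigma),\gamma)\le C(|m|+|\Sigma-I|).\tag{2}$$

**Bessel's inequality.** If $\sum_i\mathbb E\eta_i\eta_i^\top\preceq I$ and the $u_i$ are random tensors of the same order, then
$$\Big|\sum_i\mathbb E\,u_i\otimes\eta_i\Big|^2\le\sum_i\mathbb E|u_i|^2.\tag{3}$$
For scalar $u_i$, test against a unit vector and use Cauchy–Schwarz. In general, sum over the entries of $u_i$.

**Gaussian perimeter.** Let $B\succ0$, let $A$ be compact and convex, and set $D(x)=\min_{a\in A}|B^{-1/2}(x-a)|$. Nazarov's theorem [12], due to Ball [2] for scalar $B$, states that
$$\mathbb P(0<D(Z)\le r)\le Cr|B|^{1/2}\qquad(r>0).$$
For $x\notin A$, let $H_B(x)\supset A$ be the supporting half-space at distance $D(x)$ from $x$ in this metric. If $N_B\sim N(0,B)$ and $g\sim N(0,1)$, then
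$$\mathbb P\big(Z\notin A,\ Z+N_B\in H_B(Z)\big)=\mathbb P(0<D(Z)\le g)\le C|B|^{1/2}.\tag{4}$$

**Matrix Chernoff bound** [14]. Suppose that $0\preceq S_i\preceq rI$ are independent random matrices with $\sum_i\mathbb ES_i\succeq aI$. Then $\sum_iS_i\succeq aI/2$ with probability at least $1-de^{-a/(8r)}$.

**Geometric Brascamp–Lieb inequality** [1]. If $u_l$ are unit vectors, $c_l>0$ and $\sum_lc_lu_lu_l^\top=I$, then for integrable $f_l\ge0$,
$$\int_{\mathbb R^d}\prod_lf_l(\langle\omega,u_l\rangle)^{c_l}\,d\omega\le\prod_l\Big(\int_{\mathbb R}f_l\Big)^{c_l}.\tag{5}$$

## 3. The perturbation lemma

Let $C_b^\infty$ be the class of bounded smooth functions with bounded derivatives of every order. For a random vector $Y$, let $J(Y)$ be the least constant such that
$$|\mathbb E\nabla f(Y)|\le J(Y)\,(\mathbb Ef(Y)^2)^{1/2}\qquad(f\in C_b^\infty).$$
Thus $J(Y)^2$ is the operator norm of the Fisher information matrix. Summing over entries extends the inequality to tensor-valued $f$.

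We have $J(\sqrt hZ)\le h^{-1/2}$, and adding an independent vector cannot increase $J$. If $Y=Y_1+\dots+Y_k+R$ has independent terms, applying the definition to each $Y_l$ in turn gives
$$|\mathbb E\nabla^kf(Y)|\le J(Y_1)\cdots J(Y_k)\,(\mathbb Ef(Y)^2)^{1/2}.\tag{6}$$
Related smoothing by several summands of finite Fisher information is used in [6].

**Lemma 5.** *Let $V=\sum_i\xi_i$ be a finite sum of independent vectors, and let $0<\varepsilon\le1/2$. Put*
$$\zeta_i=\Delta_i\mathbf 1\{|\Delta_i|\le\varepsilon\},\qquad S=\tfrac12\sum_i\mathbb E\zeta_i\zeta_i^\top.$$
*If $\sigma^2I\preceq S\preceq I$ with $\sigma>0$, and $t\ge12\sigma^{-2}\varepsilon^2\log_2(1/\varepsilon)$, then $J(V+\sqrt tZ)\le7/\sigma$.*

*Proof.* Write $Y_t=V+\sqrt tZ$ for any $t>0$. Fix a unit vector $\theta$, and set $a_i=\langle S^{-1}\theta,\zeta_i\rangle$ and $\Lambda=\sum_ia_i$. The $a_i$ are independent and centred, so
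$$\mathbb E\Lambda^2=\sum_i\mathbb Ea_i^2\le2/\sigma^2.$$

Define the random operators
$$\mathcal A_0F=\partial_\theta F-\Lambda F,\qquad \mathcal A_1F(y)=\tfrac12\sum_ia_i\{F(y)-F(y-\zeta_i)\}-\Lambda F(y),$$
and let $\mathcal U=\mathcal A_1-\mathcal A_0$. Exchanging $\xi_i$ and $\xi_i'$ gives $\mathbb Ea_iF(Y_t)=-\mathbb Ea_iF(Y_t-\zeta_i)$. Hence we have the Stein identity
$$\mathbb E\,\mathcal A_1F(Y_t)=0.\tag{7}$$

Let $h=4\varepsilon^2/\sigma^2$. Take $f\in C_b^\infty$ with $\mathbb Ef(Y_{t+h})^2=1$, and put $F(y)=\mathbb Ef(y+\sqrt hZ)$. The Hermite tensor $H_k$ satisfies $\mathbb E\langle\Gamma,H_k(Z)\rangle^2\le k!|\Gamma|^2$ for every tensor $\Gamma$. Gaussian integration by parts therefore gives
$$|\nabla^kF(y)|^2\le k!\,h^{-k}\,\mathbb Ef(y+\sqrt hZ)^2,\qquad \mathbb E|\nabla^kF(Y_t)|^2\le k!\,h^{-k}.\tag{8}$$
In particular, the Taylor series of $F$ converges to $F$ everywhere.

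Let $\Gamma_k=\frac12\sum_ia_i\zeta_i^{\otimes k}$. Then $\mathbb E\Gamma_1=\theta$. By (3) with $\eta_i=\zeta_i/\sqrt2$, and by independence,
$$|\mathbb E\Gamma_k|\le\varepsilon^{k-1}/\sigma,\qquad \mathbb E|\Gamma_k-\mathbb E\Gamma_k|^2\le\varepsilon^{2k}/\sigma^2.$$
Taylor expansion gives
$$\mathcal UF=\sum_{k\ge1}\frac{(-1)^{k+1}}{k!}\langle\Gamma_k-\mathbb E\Gamma_k,\nabla^kF\rangle+\sum_{k\ge2}\frac{(-1)^{k+1}}{k!}\langle\mathbb E\Gamma_k,\nabla^kF\rangle.$$

For the first sum, use Cauchy–Schwarz and (8). In the second sum the coefficients are deterministic, so we can use
$$|\mathbb E\nabla^kF(Y_t)|\le J(Y_t)\sqrt{(k-1)!\,h^{-(k-1)}}.$$
With $q=\varepsilon/\sqrt h=\sigma/2\le1/2$, this yields
$$|\mathbb E\,\mathcal UF(Y_t)|\le\frac1\sigma\sum_{k\ge1}q^k+\frac{J(Y_t)}{2\sigma}\sum_{k\ge2}q^{k-1}\le1+\tfrac12J(Y_t).$$

By (7), $\mathbb E\partial_\theta f(Y_{t+h})=\mathbb E\Lambda F(Y_t)-\mathbb E\,\mathcal UF(Y_t)$. We obtain the contraction
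$$J(Y_{t+h})\le3/\sigma+\tfrac12J(Y_t).$$
Summing the geometric series gives $J(Y_{(m+1)h})\le6/\sigma+2^{-m}h^{-1/2}$. Take $m=\lceil\log_2(1/\varepsilon)\rceil$. ∎

## 4. Removing the noise

The next lemma removes noise of covariance $tI$ at cost $\sqrt t\,d^{1/4}$. This is much smaller than the typical length $\sqrt{td}$ of the noise.

**Lemma 6.** *Let $W$ be any random vector, and let $N\sim N(0,M)$ be independent of it, with $M\succ0$ and $|M|\le1/4$. Suppose that $L\ge1$ and*
$$\mathbb P(W+N\in E)\le L\gamma(E)+a\quad\text{for all Borel sets }E.\tag{9}$$
*Then $\rho(W)\le\rho(W+N)+C(L|M|^{1/2}+a)$.*

*Proof.* Let $N'$ be an independent copy of $N$, put $Y=W+N+N'$, and fix a compact convex set $A$. Conditioning on $N'$ extends (9) to events determined by $(W+N,N')$, with $(Z,N')$ on the right-hand side.

*Lower bound for $\mathbb P(W\in A)$.* If $W\notin A$, a separating hyperplane shows that $W+N'\notin A$ with conditional probability at least $1/2$. Using the symmetry between $N$ and $N'$,
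$$\begin{aligned}\mathbb P(W+N\in A,\ W\notin A)&\le2\,\mathbb P(W+N\in A,\ W+N'\notin A)\\&\le2\,\mathbb P(W+N\in A,\ Y\notin A)+2\,\mathbb P(W+N\notin A,\ Y\in A)\\&\le2L\,\mathbb P\big(\mathbf 1_A(Z)\ne\mathbf 1_A(Z+N')\big)+2a.\end{aligned}$$
The last probability equals
$$2\,\mathbb P(Z\notin A,\ Z+N'\in A)+\gamma(A)-\mathbb P(Z+N'\in A),$$
which is at most $C|M|^{1/2}$ by (2) and (4). Since $\mathbb P(W+N\in A)\ge\gamma(A)-\rho(W+N)$, the lower bound follows.

*Upper bound.* Let $B=M(I+M)^{-1}$ and $X=(I-2B)Y$. The vector $W$ is the midpoint of $Y-2N$ and $Y-2N'$. If $W\in A$ and $X\notin A$, then $W\in H_{4B}(X)$, so at least one of these two points lies in that half-space. By symmetry,
$$\mathbb P(W\in A)\le\mathbb P(X\in A)+2\,\mathbb P\big(X\notin A,\ Y-2N'\in H_{4B}(X)\big).\tag{10}$$

Both events on the right are determined by $(W+N,N')$. Replace $W+N$ by $Z$, and write $Y_0=Z+N'$ and $X_0=(I-2B)Y_0$. The Gaussian vector $R=N'-BY_0$ is independent of $Y_0$ and has covariance $B$. Moreover,
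$$Y_0-2N'=X_0-2R,\qquad d_{TV}(X_0,Z)\le C|M|.$$
By (4) and (9), the second term in (10) is therefore at most $CL|M|^{1/2}+2a$.

For fixed $N'$, the condition $X\in A$ is a convex condition on $W+N$. Hence
$$\mathbb P(X\in A)\le\mathbb P(X_0\in A)+\rho(W+N)\le\gamma(A)+C|M|+\rho(W+N).\qquad∎$$

## 5. Proofs of Theorem 1 and Corollary 2

**Lemma 7.** *Let $W$ be a standard sum with $\beta_6\le1$. Let $V$ be the sum of some of its summands, let $T_V=\mathbb EV^{\otimes3}$, and let $G\sim N(0,\operatorname{Cov}V)$. If $F\in C_b^\infty$ and $|\nabla^kF|\le1$ for $3\le k\le6$, then*
$$|\mathbb EF(V)-\mathbb EF(G)|\le C(|T_V|+\beta_6^{1/2}).$$

*Proof.* We use the cumulant expansion of Stein's identity, as in Barbour [3]. If $\xi$ is centred with cumulant tensors $\kappa_k$, and $0\le s\le1$, then
$$\mathbb E\langle\xi,\nabla F(y+s\xi)\rangle=\sum_{k=2}^5\frac{s^{k-1}}{(k-1)!}\langle\kappa_k,\mathbb E\nabla^kF(y+s\xi)\rangle+O(\mathbb E|\xi|^6).\tag{11}$$
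For polynomials of degree at most five, this is the exact moment–cumulant recursion. The remainder $R$ after the degree-five Taylor polynomial at $y$ satisfies $|\nabla^kR(y+s\xi)|\le|\xi|^{6-k}$. Also $|\kappa_k|\le C\,\mathbb E|\xi|^k$ for $k\le5$. This proves (11) with an absolute constant.

Put $V_s=sV+\sqrt{1-s^2}\,G$. Differentiate in $s$, apply (11) to each summand, and integrate by parts in $G$. The second-order terms cancel, leaving
$$\frac d{ds}\mathbb EF(V_s)=\sum_{k=3}^5\frac{s^{k-1}}{(k-1)!}\Big\langle\sum_i\kappa_k(\xi_i),\mathbb E\nabla^kF(V_s)\Big\rangle+O(\beta_6).$$

Write $m_k=\mathbb E\xi_i^{\otimes k}$. Up to symmetrization,
$$\kappa_3=m_3,\qquad\kappa_4=m_4-3\,m_2\otimes m_2,\qquad\kappa_5=m_5-10\,m_3\otimes m_2.$$
Apply (3) with $\eta_i=\xi_i$, taking for $u_i$ each of
$$\xi_i^{\otimes3},\qquad m_2\otimes\xi_i,\qquad m_3\otimes\xi_i,\qquad\xi_i^{\otimes4}\mathbf 1\{|\xi_i|\le1\}.$$
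In each case $\mathbb E|u_i|^2\le\mathbb E|\xi_i|^6$; the third case uses $\mathbb E|\xi_i|^2\le1$. The part of $\sum_im_5$ coming from $|\xi_i|>1$ has norm at most $\beta_6$. So the summed fourth and fifth cumulants have norm at most $C\beta_6^{1/2}$. Integrating over $s$ completes the proof. ∎

*Proof of Theorem 1.* We may assume that $\beta_6\le1$ and that $\varepsilon^2\sqrt d\log(1/\varepsilon)$ is below a small absolute constant. Otherwise the bound is trivial.

**Step 1: seven blocks.** Assign each index independently and uniformly to one of seven blocks. For block $b$, let $V_b$ be its sum, $T_b=\mathbb EV_b^{\otimes3}$ its third moment tensor, and $S_b\preceq I$ the matrix of Lemma 5.

By (1) and the matrix Chernoff bound, all $S_b\succeq I/28$ except with probability $7de^{-c/\varepsilon^2}$. Since $d\varepsilon^4$ is small, this probability is below $1/2$. The mean of $\sum_b|T_b-T/7|^2$ over the partition is at most $\beta_6$. We can therefore fix a partition with
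$$S_b\succeq I/28,\qquad|T_b|\le|T|+2\beta_6^{1/2}\qquad(1\le b\le7).$$

**Step 2: total variation after smoothing.** Let $G_b\sim N(0,\operatorname{Cov}V_b)$, and let $Z_b$ be standard Gaussian vectors. Take $t=C\varepsilon^2\log(1/\varepsilon)$ with $C$ large. Lemma 5 gives $J(V_b+\sqrt tZ_b)\le C$. Since $\operatorname{Cov}V_b\succeq S_b$, also $J(G_b+\sqrt tZ_b)\le C$.

In the sum $\sum_b(V_b+\sqrt tZ_b)$, replace the $V_b$ by the $G_b$ one at a time. At each step, the remaining sum $R$ contains six independent terms with $J\le C$. For $f\in C_b^\infty$ with $|f|\le1$, inequality (6) shows that $F(x)=\mathbb Ef(x+R)$ satisfies $|\nabla^kF|\le C$ for $k\le6$. Lemma 7 thus gives
$$d_{TV}\big(W+\sqrt{7t}\,Z,\ \sqrt{1+7t}\,Z\big)\le C(|T|+\beta_6^{1/2}).$$

**Step 3: removing the noise.** By (2),
$$d_{TV}(W+\sqrt{7t}\,Z,\gamma)\le a:=C(|T|+\beta_6^{1/2}+t\sqrt d).$$
Apply Lemma 6 with $M=7tI$ and $L=1$. Since $|M|=7t\sqrt d\le1/4$, the theorem follows. ∎

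*Proof of Corollary 2.* The bounds $|\Delta_i|^2\le2(|\xi_i|^2+|\xi_i'|^2)$ and $\Delta_i\Delta_i^\top\preceq2(\xi_i\xi_i^\top+\xi_i'\xi_i'^\top)$ give
$$\sum_i\mathbb E|\Delta_i|^2\Delta_i\Delta_i^\top\preceq\frac{8(K+1)d}n\,I.$$
By Markov's inequality, (1) holds with $\varepsilon^2=8(K+1)d/n$. Also $T=n^{-1/2}\mathbb EX^{\otimes3}$ and $\beta_6\le Kd^3/n^2$. The assertion is trivial unless $\varepsilon\le1/2$ and $d^{3/2}\le n$. In that case it follows from Theorem 1. ∎

## 6. Proof of Proposition 3

**(a)** The sum $W$ lies in $b\mathbb Z^d$, where $b=\sqrt{d/n}\le1$. Let $\psi$ be the piecewise linear interpolation of $x^2$ at the points of $b\mathbb Z$. The convex sets
$$A_s=\{x:|x|^2\le s\},\qquad A_s'=\Big\{x:\sum_j\psi(x_j)\le s\Big\}\subset A_s$$
contain the same lattice points. Hence $\gamma(A_s\setminus A_s')\le2\rho(W)$ for every $s$.

Put $e(x)=\sum_j(\psi(x_j)-x_j^2)$. Each term equals $b^2u(1-u)$, where $u$ is the fractional part of $x_j/b$. Thus $0\le e\le db^2/4$ and $\mathbb Ee(Z)\ge cdb^2$. It follows that $e(Z)\ge c_1db^2$ with probability at least $2c_1$, for an absolute constant $c_1>0$.

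By Chebyshev's inequality, there is an absolute constant $K$ such that, with probability at least $c_1$, both $e(Z)\ge c_1db^2$ and $\big||Z|^2-d\big|\le K\sqrt d$.

Now $x\in A_s\setminus A_s'$ exactly when $|x|^2\le s<|x|^2+e(x)$. Integrating over $|s-d|\le(K+1)\sqrt d$ gives
$$4(K+1)\sqrt d\,\rho(W)\ge c_1\min(c_1db^2,\sqrt d),$$
which proves (a).

**(b)** Write $n=dm$. Take the summands $m^{-1/2}\eta_{jl}e_j$ for $j\le d$ and $l\le m$, where the $\eta_{jl}$ are i.i.d. with a fixed bounded law whose first three moments are $0,1,1$. The coordinates of $W$ are independent, and
$$\mathbb Ee^{W_1}=\exp\Big(\frac12+\frac1{6\sqrt m}+O(1/m)\Big),\qquad\mathbb Ee^{2W_1}\le C.$$
The means of the convex function $\sum_je^{x_j}$ under $W$ and $Z$ therefore differ by at least $cd/\sqrt m$ for large $m$. Both standard deviations are $O(\sqrt d)$. Since $d/m=d^2/n\to\infty$, Chebyshev's inequality applied to an intermediate sublevel set gives $\rho(W)\to1$. ∎

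## 7. Proof of Theorem 4

It suffices to treat summands taking finitely many values. Indeed, we may approximate them by conditional expectations on finite partitions and standardize. The functional $\rho$ is lower semicontinuous under weak convergence, by the portmanteau theorem applied to compact convex sets and their open neighbourhoods.

To avoid logarithms we use noise adapted to the summands. The next lemma combines Cramér's exponential tilting with Ball's use of (5) on characteristic functions [1].

**Lemma 8.** *There is an absolute constant $\delta_0>0$ with the following property. Let $W$ be a standard sum of finitely valued vectors with $\beta_4\le\delta^2\le\delta_0^2$, and let $\delta\le\alpha\le1$. Then there is $M\succ0$ with $|M|\le C\alpha\delta$ such that, for $N\sim N(0,M)$ and all Borel sets $E$,*
$$\mathbb P(W+N\in E)\le e^{C\delta^2/\alpha^2}\gamma(E)+C\delta.$$
*In particular, $d_{TV}(W+N,Z+N)\le C(\delta^2/\alpha^2+\delta)$.*

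*Proof.* The last assertion follows from the first and (2).

**Step 1: set-up.** Replacing $\xi_i$ by $\xi_i\mathbf 1\{|\xi_i|\le1\}$ changes $W$ with probability at most $\delta^2$. It changes the mean and covariance by at most $2\delta^2$ in norm. After centring and standardizing, (2) allows us to assume $|\xi_i|\le3$ and $\beta_4\le C\delta^2$.

Define a finite measure $\nu$ by $\int g\,d\nu=\frac12\sum_i\mathbb Eg(i,\xi_i,\xi_i')$. Write $\Delta=\xi_i-\xi_i'$ and $s=\xi_i+\xi_i'$. Then
$$\int\Delta\Delta^\top d\nu=\int ss^\top d\nu=I,\qquad\int(|\Delta|^4+|s|^4)\,d\nu\le C\delta^2.$$
Put $t=\alpha|\Delta|$ and $M=\int t\,\Delta\Delta^\top d\nu\succ0$. By (3), $|M|\le C\alpha\delta\le1/4$. Let $p$ be the density of $Y=W+N$, and $\phi$ the density of $Z$.

**Step 2: a pointwise bound.** Fix $x$, and put $z_i=\mathbb Ee^{\langle x,\xi_i\rangle}\ge1$ and $w=e^{\langle x,s\rangle}/z_i^2$. Consider the tilted density
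$$p_x(y)=\frac{e^{\langle x,y\rangle}p(y)}{e^{\langle Mx,x\rangle/2}\prod_iz_i}.$$
Apply $|\varphi|\le e^{-(1-|\varphi|^2)/2}$ to the characteristic function of each tilted summand. This gives
$$|\widehat{p_x}(\omega)|\le\exp\Big(-\int\big[w(1-\cos\langle\omega,\Delta\rangle)+\tfrac t2\langle\omega,\Delta\rangle^2\big]\,d\nu\Big).\tag{12}$$

For $a,u>0$ we have
$$\int_{\mathbb R}e^{-a(1-\cos y)-uy^2/2}\,dy\le\sqrt{\frac{2\pi}{a+u}}\,(1+C/a)(1+u^{-2}).\tag{13}$$
Indeed, $y^2/2\ge1-\cos y+2k^2$ on $[2\pi k-\pi,2\pi k+\pi]$. Laplace's method gives $\int_{-\pi}^\pi e^{-v(1-\cos y)}dy\le\sqrt{2\pi/v}\,(1+C/v)$, and this bound is trivial for $v\le1$. Finally, $\sum_{k\in\mathbb Z}e^{-2uk^2}\le1+u^{-2}$.

Integrate (12) using (5), with directions $\Delta/|\Delta|$ and weights $|\Delta|^2d\nu$, omitting atoms with $\Delta=0$. The weights sum to $d$. Use (13) with $a=w/|\Delta|^2$ and $u=\alpha/|\Delta|$. Fourier inversion gives
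$$p_x(x)\le(2\pi)^{-d/2}\exp\int|\Delta|^2\Big[-\tfrac12\log(w+t)+\frac{C|\Delta|^2}w+\frac{|\Delta|^2}{\alpha^2}\Big]d\nu.$$

By concavity,
$$\log(w+t)\ge\log(1+t)+\frac{\log w}{1+t}\ge t-\frac{t^2}2+\log w-t|\log w|.$$
Also $\int t|\Delta|^2d\nu=\operatorname{tr}M$. Using $\log z_i\le z_i-1$ and expanding the exponential, we obtain
$$\log\frac{p(x)}{\phi(x)}\le\frac{C\delta^2}{\alpha^2}+\Phi(x),\tag{14}$$
where, with $b=\int|\Delta|^2s\,d\nu$,
$$\begin{aligned}\Phi(x)={}&|\langle T,x^{\otimes3}\rangle|+|\langle Mx,x\rangle-\operatorname{tr}M|+|\langle b,x\rangle|\\&+\sum_i\mathbb E\big[\langle x,\xi_i\rangle^4e^{|\langle x,\xi_i\rangle|}\big]+C\int\big[|\Delta|^2\log z_i+|\Delta|^4(1+w^{-1})+|\Delta|^3|\langle x,s\rangle|\big]d\nu.\end{aligned}$$

**Step 3: $\mathbb E\Phi(Y)\le C\delta$.** The summands are bounded and $\operatorname{Cov}Y\preceq2I$, so $\mathbb Ee^{12|\langle\theta,Y\rangle|}\le C$ for unit vectors $\theta$. Averaging over $x$ with the law of $Y$ therefore gives:

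- $\langle x,v\rangle^4e^{|\langle x,v\rangle|}$ has mean at most $C|v|^4$ for $|v|\le3$;
- $\log z_i$ has mean at most $C\,\mathbb E|\xi_i|^2$;
- $w^{-1}$ has mean at most $C$, because it is an average of functions $e^{\langle x,v\rangle}$ with $|v|\le12$.

Hence the second line of $\Phi$ has mean at most $C\delta^2$.

By (3), the norms of $T$, $b$ and $\tau=\sum_i\mathbb E|\xi_i|^2\xi_i$ are at most $C\delta$. In particular, $\mathbb E|\langle b,Y\rangle|\le C\delta$.

Split $N$ into many independent equal Gaussian pieces. Then $Y=\sum_k\eta_k$ has independent centred terms with $\sum_k\mathbb E(|\eta_k|^4+|\eta_k|^6)\le C\delta^2$. With $Q=\sum_k\eta_k\eta_k^\top$, both $Q-I$ and $\sum_k\eta_k^{\otimes3}$ have $L^2$ norm at most $C\delta$. We have the identities
$$\langle MY,Y\rangle-\operatorname{tr}M=\sum_{k\ne l}\langle M\eta_k,\eta_l\rangle+\langle M,Q-I\rangle,$$
$$\langle T,Y^{\otimes3}\rangle=\sum_{k,l,m\text{ distinct}}T(\eta_k,\eta_l,\eta_m)+3\langle\tau,Y\rangle+3\langle T,(Q-I)\otimes Y\rangle-2\Big\langle T,\sum_k\eta_k^{\otimes3}\Big\rangle.$$
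By orthogonality, the sums over distinct indices have $L^2$ norms at most $C|M|$ and $C|T|$. Cauchy–Schwarz bounds the other terms in $L^1$ by $C\delta$, using $\mathbb E|T(\cdot,\cdot,Y)|^2\le2|T|^2$. Thus $\mathbb E\Phi(Y)\le C\delta$.

Finally, (14) gives $p(1-\Phi)\le pe^{-\Phi}\le e^{C\delta^2/\alpha^2}\phi$. Integrate over $E$. ∎

*Proof of Theorem 4.* We use a recursion of the kind familiar from [10], driven by a contracting perturbation. Let $R(\delta)\le1$ be the supremum of $\rho(W)$ over finitely valued standard sums with $\beta_4\le\delta^2$. Fix a large constant $K$. Suppose that $\delta$ is small in terms of $K$, and let $W$ be such a sum.

If each summand is selected independently with probability $1/2$, the covariance $\Sigma'$ of the selected sum satisfies $\mathbb E|\Sigma'-I/2|^2\le\delta^2/4$. So we can split $W=W'+W''$ with both covariances within $\delta/2$ of $I/2$. After standardization, each half has $\beta_4\le9\delta^2$. Let $\mu',\mu''$ be the laws of the halves, and $\gamma',\gamma''$ the centred Gaussian laws with the same covariances.

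Apply Lemma 8 with $\alpha=K\delta$ to $W$, and also to $W''$ after standardization. Let $N$ be the sum of the two resulting noises, with the second scaled back, and let $\lambda$ be its law. Its covariance satisfies $|M|\le CK\delta^2\le C\delta$. By (2), condition (9) holds with $L=C$ and $a=C\delta$. Lemma 6 gives
$$\rho(W)\le\rho(W+N)+C\sqrt K\,\delta.\tag{15}$$

The perturbation $U=(\mu''-\gamma'')*\lambda$ has total variation norm at most $C(K^{-2}+\delta)$, and
$$(\mu'*\mu''-\gamma)*\lambda=(\mu'-\gamma')*U+(\mu'-\gamma')*\gamma''*\lambda+\gamma'*(\mu''-\gamma'')*\lambda.$$
Translates of convex sets are convex. Hence, on any convex set, the first term is at most $C(K^{-2}+\delta)R(3\delta)$ in absolute value.

For the other two terms, apply Lemma 8 to each half with $\alpha=1$. The resulting noise has covariance at most $C\delta I$, so it is a convolution factor of both $\gamma'$ and $\gamma''$. These terms therefore have total variation norm at most $C\delta$. Also $d_{TV}(\gamma*\lambda,\gamma)\le C\delta$.

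Choose $K$, and then the upper bound on $\delta$, so that $C(K^{-2}+\delta)\le1/6$. With (15) we obtain
$$R(\delta)\le C\delta+\tfrac16R(3\delta).$$
After increasing $C$, this holds for all $\delta>0$, because $R\le1$. Iterating gives $R(\delta)\le C\delta\sum_{k\ge0}2^{-k}=2C\delta$. ∎
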